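\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathabx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{letterlemma}[lettertheorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Dd}{\widecheck{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Radial two weight inequality without regularity]{Radial two weight inequality for maximal Bergman projection induced by an arbitrary radial weight}
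\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\om,\nu,\eta$ be arbitrary radial weights on the unit disc and $1<p<\infty$. The norm of the maximal Bergman projection $P^+_\om:L^p_\nu\to L^p_\eta$ is determined, up to the factor $24$, by a Muckenhoupt-type condition in two parameters. The condition involves the $L^1$-means of the Bergman kernel, and these are computed in terms of the moments of $\om$, up to absolute constants. The boundedness of $P^+_\om:L^p_\nu\to L^q_\eta$ is characterized for all $1<p,q<\infty$. For the Bergman projection $P_\om$ itself, the radial one weight inequality is characterized without hypotheses, and the radial two weight inequality whenever $\om$ is upper doubling.
\end{abstract}

\maketitle

\section{Introduction and main results}

A radial weight is an integrable function $\om:[0,1)\to[0,\infty)$, extended to the unit disc $\D$ by $\om(z)=\om(|z|)$. As is customary, the tails $\widehat\om(r)=\int_r^1\om(t)\,dt$ of all weights are taken to be positive for $r<1$. The moments are $\om_x=\int_0^1t^x\om(t)\,dt$. We write $L^p_\om=L^p(\D,\om\,dA)$, where $dA$ is the normalized area measure, and $M_p(r,f)$ for the $L^p$-mean of $f$ over $|z|=r$. With the abbreviations
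$$
d\om(t)=2t\om(t)\,dt,\qquad \widetilde\om(r)=\int_r^1d\om,
$$
we have $\|f\|^p_{L^p_\om}=\int_0^1M_p^p(t,f)\,d\om(t)$. The reproducing kernel of the Bergman space $A^2_\om$ is $B^\om_z(\z)=B(\overline z\z)$, where
$$
B(z)=\sum_{n=0}^\infty b_n(z),\qquad b_n(z)=\frac{z^n}{2\om_{2n+1}}.
$$
The Bergman projection and the maximal Bergman projection are
$$
P_\om(f)(z)=\int_\D f(\z)B(z\overline\z)\om(\z)\,dA(\z),\qquad
P^+_\om(f)(z)=\int_\D f(\z)|B(z\overline\z)|\om(\z)\,dA(\z).
$$

This paper solves the problem of describing the triples of radial weights for which
\begin{equation}\label{eq:two}
\|P^+_\om(f)\|_{L^p_\eta}\le C\|f\|_{L^p_\nu},\quad f\in L^p_\nu .
\end{equation}
Put $\s=(\om/\nu^{1/p})^{p'}$, with $0/0=0$. For radial $f\ge0$, both $P_\om(f)$ and $P_\om^+(f)$ are at least $b_0\int f\,d\om$. Hence neither operator is bounded from $L^p_\nu$ to any $L^q_\eta$ unless $\widetilde\s(0)<\infty$. The characterizing quantities below are also infinite if $\widetilde\s(0)=\infty$, so we may assume $\widetilde\s(0)<\infty$ throughout.

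The earlier results on \eqref{eq:two} rely on doubling properties. One writes $\om\in\DD$ if $\widehat\om(r)\le C\widehat\om(\frac{1+r}2)$, and $\om\in\Dd$ if $\widehat\om(r)\ge C\widehat\om(1-\frac{1-r}\kappa)$ for some $C,\kappa>1$, in both cases for all $0\le r<1$. Further, $\DDD=\DD\cap\Dd$, and $\om$ is called regular if $\widehat\om(r)\asymp\om(r)(1-r)$. Our starting point is the following result of Korhonen, Pel\'aez and R\"atty\"a \cite[Theorem~1]{KPR}.

\begin{lettertheorem}\label{th:A}
Let $1<p<\infty$, let $\om$ and $\nu$ be regular, and let $\eta\in\Dd$. Then \eqref{eq:two} is equivalent to
\begin{equation}\label{eq:KPR}
\sup_{0<r<1}\left(\int_0^r\frac{\eta(t)}{\widehat\om(t)^p}\,dt\right)^{\frac1p}\widehat\s(r)^{\frac1{p'}}<\infty .
\end{equation}
\end{lettertheorem}

Later work has mostly concerned the case $\nu=\eta$. It was settled for $\om\in\DD$ in \cite[Theorem~13]{PR21}, and for $\nu\in\DDD$ in \cite{PRR}. Li and Wang \cite{LW} recently solved Dostani\'c's problem on $P_\om$, and also showed that for $\om=\nu=\eta$ and $p\ne2$ the inequality \eqref{eq:two} holds precisely when $\om\in\DDD$. For non-radial weights and special classes of kernels there are Bekoll\'e--Bonami and Sawyer-type conditions, see \cite{APR,BB,DHWW,PRW}.

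Our main result has no hypothesis on any of the three weights. Denote
$$
K(t)=M_1(t,B),\quad 0\le t<1,
$$
and for a positive continuous function $k$ on $[0,1)$ and $1<p\le q<\infty$ set
$$
\M_{p,q}(k)=\sup_{0\le r,s<1}\frac1{k(rs)}\left(\int_r^1k(ts)^q\,d\eta(t)\right)^{\frac1q}\left(\int_s^1k(rt)^{p'}\,d\s(t)\right)^{\frac1{p'}}.
$$

\begin{theorem}\label{th:main}
Let $1<p<\infty$, and let $\om,\nu,\eta$ be radial weights. Then $P^+_\om:L^p_\nu\to L^p_\eta$ is bounded if and only if $\M_{p,p}(K)<\infty$. Moreover,
$$
\M_{p,p}(K)\le\|P^+_\om\|_{L^p_\nu\to L^p_\eta}\le24\,\M_{p,p}(K).
$$
\end{theorem}

By Hardy's convexity theorem, the kernel $K(rs)$ is totally positive of order two in the sense of \cite{Karlin}. The proof uses only this property, through a decomposition of such kernels into pieces of rank one. The resulting criterion is in the spirit of those for the Hardy operator \cite{Mazya,Muck}, the Stieltjes transform \cite{Andersen} and the Hardy--Steklov operator \cite{HS}.

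To read the condition off from the weights one needs to know $K$ up to constants. For $\om\in\DD$ this is provided by a special case of \cite[Theorem~1]{PR16}; see also \cite{PRWW}.

\begin{lettertheorem}\label{th:B}
If $\om\in\DD$, then $K(t)\asymp J(t)=1+\int_0^t\frac{dx}{\widehat\om(x)(1-x)}$ for $0\le t<1$.
\end{lettertheorem}

The next theorem covers every radial weight, and turns Theorem~\ref{th:main} into a criterion in terms of the moments of $\om$. Let $H(t)=\max_nb_n(t)$ be the maximal term of $B$.

\begin{theorem}\label{th:kernel}
Let $\om$ be a radial weight and $0<t<1$, and write $b_n=b_n(t)$ and $b_{-1}=0$. Then, with absolute constants,
$$
K(t)\asymp\sum_{n=0}^\infty|b_n-b_{n-1}|\log\left(e+\frac{B(t)}{H(t)}\,\frac{|b_n-b_{n-1}|}{\max\{b_n,b_{n-1}\}}\right).
$$
\end{theorem}

For $\om\in\DD$ the supremum in Theorem~\ref{th:main} splits into two of Hardy type.

\begin{corollary}\label{co}
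Let $1<p<\infty$ and $\om\in\DD$, and let $\nu,\eta$ be radial weights. Then $\|P^+_\om\|_{L^p_\nu\to L^p_\eta}$ is comparable to
$$
\sup_{0\le r<1}\widetilde\s(r)^{\frac1{p'}}\left(\int_0^1J(\min\{t,r\})^p\,d\eta(t)\right)^{\frac1p}
+\sup_{0\le r<1}\widetilde\eta(r)^{\frac1p}\left(\int_0^1J(\min\{t,r\})^{p'}d\s(t)\right)^{\frac1{p'}}.
$$
\end{corollary}

Theorem~\ref{th:A} is deduced from this in Section~\ref{sec:cor}.

We can also treat different exponents. For $1<q<p<\infty$ let $\frac1\tau=\frac1q-\frac1p$, and define
$$
U(r,s)=\int_r^1\left(\frac{k(ts)}{k(rs)}\right)^qd\eta(t),\qquad
V(r,s)=\int_s^1\left(\frac{k(rt)}{k(rs)}\right)^{p'}d\s(t),
$$
$$
\M_{p,q}(k)=\left(\int_0^1\int_0^1k(rs)^\tau U(r,s)^{\frac\tau p}V(r,s)^{\frac\tau{q'}}\,d\eta(r)\,d\s(s)\right)^{\frac1\tau}.
$$
This is an analogue of the Maz'ya--Rosin condition \cite{Mazya}. For $N\in\N$ put
$$
H_N(t)=\max_{m\ge0}\frac1N\sum_{n=m}^{m+N-1}b_n(t),
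$$
so that $H_1=H$.

\begin{theorem}\label{th:pq}
Let $\om,\nu,\eta$ be radial weights. With constants depending only on $p$ and $q$,
\begin{itemize}
\item[(i)] $\|P^+_\om\|_{L^p_\nu\to L^q_\eta}\asymp\M_{p,q}(K)$ if $1<q<p<\infty$;
\item[(ii)] $\|P^+_\om\|_{L^p_\nu\to L^q_\eta}\asymp\sup_{N\in\N}N^{\frac1p-\frac1q}\M_{p,q}(H_N)$ if $1<p<q<\infty$.
\end{itemize}
\end{theorem}

We now turn to $P_\om$. Pel\'aez, de la Rosa and R\"atty\"a \cite[Proposition~1]{PRR} proved that
$$
D_p(\om,\nu)=\sup_{n\ge0}\frac{(\nu_{np+1})^{\frac1p}(\s_{np'+1})^{\frac1{p'}}}{\om_{2n+1}}\le\|P_\om\|_{L^p_\nu\to L^p_\nu},
$$
and left open whether $D_p(\om,\nu)<\infty$ is sufficient for boundedness for every pair of radial weights. Sufficiency is known if $\nu\in\DDD$ \cite{PRR} or $\nu=\om$ \cite{LW,PR21}; see also \cite{MOPR}. It holds in general.

\begin{theorem}\label{th:one}
Let $1<p<\infty$, and let $\om,\nu$ be radial weights. Then
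\begin{itemize}
\item[(i)] $P_\om$ is bounded on $L^p_\nu$ if and only if $D_p(\om,\nu)<\infty$;
\item[(ii)] $P^+_\om$ is bounded on $L^p_\nu$ if and only if $D_p(\om,\nu)<\infty$ and $K\lesssim H$ on $[0,1)$.
\end{itemize}
\end{theorem}

In particular, $P_\om^+$ is bounded on $L^2_\om$ exactly when $K\lesssim H$. This is the exponent not covered by the result of \cite{LW} quoted above.

In \cite[Theorem~2]{KPR} the two weight inequality for $P_\om$ is described by $\widehat\eta^{1/p}\widehat\s^{1/p'}\lesssim\widehat\om$, for regular $\om,\nu$ and $\eta\in\DDD$, under a further hypothesis linking $\om$ and $\eta$. Our last result assumes only $\om\in\DD$. Fix $L$ larger than the constant in the definition of $\DD$, let $\rho_0=0$, and choose $\rho_j$ with $\widehat\om(\rho_j)=L^{-j}\widehat\om(0)$.

\begin{theorem}\label{th:P}
Let $\om\in\DD$, let $\nu,\eta$ be radial weights, and let $\frac1\tau=|\frac1p-\frac12|$. If $1<p\le2$, then
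$$
\|P_\om\|_{L^p_\nu\to L^p_\eta}\asymp\sup_{i\ge0}\,\widetilde\s(\rho_i)^{\frac1{p'}}\left\|\left(\frac{\widetilde\eta(\rho_j)^{\frac1p}}{\widehat\om(\rho_j)}\right)_{j=0}^i\right\|_{\ell^\tau}.
$$
If $2<p<\infty$, the same holds with $\widetilde\s^{1/p'}$ and $\widetilde\eta^{1/p}$ interchanged.
\end{theorem}

For example, let $1<p<2$, $\om\equiv1$, $\eta(t)=(1-t)^{p-1}$ and $\nu(t)=\eta(t)(\log\frac e{1-t})^\alpha$. Then $\widehat\eta^{1/p}\widehat\s^{1/p'}\lesssim\widehat\om$ if and only if $\alpha>p-1$, whereas $P_\om$ is bounded if and only if $\alpha\ge p/2$, and $P^+_\om$ if and only if $\alpha\ge p$.

We do not characterize the boundedness of $P_\om:L^p_\nu\to L^p_\eta$ when $\om\notin\DD$ and $\nu\ne\eta$. There we only obtain the sufficient condition $\M_{p,p}(H)<\infty$, see \eqref{eq:PH}. Nor do we claim that the constant $24$ is optimal.

Throughout, $p'$ is the conjugate exponent of $p$, and the unit circle $\T$ carries its normalized measure. The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of the variables in question, and $a\asymp b$ means $a\lesssim b\lesssim a$.

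\section{Proof of Theorem~\ref{th:main}}

Replacing $f$ by $f\s/\om$, we see that $P_\om$ and $P_\om^+$ have the same norms from $L^p_\nu$ to $L^q_\eta$ as
$$
S(f)(z)=\int_\D f(\z)B(z\overline\z)\s(\z)\,dA(\z),\qquad S^+(f)(z)=\int_\D f(\z)|B(z\overline\z)|\s(\z)\,dA(\z)
$$
have from $L^p_\s$ to $L^q_\eta$. Let $\LL$ be the class of positive, continuous, nondecreasing functions $k$ on $[0,1)$ such that $\log k(t)$ is a convex function of $\log t$. Every $k\in\LL$ satisfies
\begin{equation}\label{eq:TP}
k(rs)k(xy)\ge k(xs)k(ry),\quad 0\le r\le x<1,\quad0\le s\le y<1.
\end{equation}
Hardy's convexity theorem \cite[Chapter~1]{Duren} gives $K\in\LL$. Also $H_N\in\LL$, because on each interval $[0,R]$ with $R<1$ it is the maximum of finitely many polynomials with nonnegative coefficients. Put
$$
T_k(f)(r)=\int_0^1k(rs)f(s)\,d\s(s),
$$
and let $\|T_k\|_{p,q}$ be the norm of $T_k:L^p(d\s)\to L^q(d\eta)$. If $q\le p$, Minkowski's inequality gives $M_q(r,S^+(f))\le T_K(M_p(\cdot,f))(r)$, with equality for radial $f\ge0$. Hence
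\begin{equation}\label{eq:red}
\|P^+_\om\|_{L^p_\nu\to L^q_\eta}=\|T_K\|_{p,q},\quad 1<q\le p<\infty .
\end{equation}
Theorem~\ref{th:main} is therefore a consequence of Propositions~\ref{pr:nec} and~\ref{pr:suf} below.

\subsection{Necessity}

\begin{proposition}\label{pr:nec}
If $k\in\LL$ and $1<p\le q<\infty$, then $\M_{p,q}(k)\le\|T_k\|_{p,q}$.
\end{proposition}

\begin{proof}
Fix $r,s$ and let $f(y)=k(ry)^{p'-1}\chi_{[s,1)}(y)$. By \eqref{eq:TP},
$$
T_k(f)(x)\ge\frac{k(xs)}{k(rs)}\int_s^1k(ry)^{p'}\,d\s(y),\quad r\le x<1.
$$
Take the $L^q(d\eta)$-norm over $[r,1)$ and divide by $\|f\|_{L^p(d\s)}$.
\end{proof}

\subsection{Sufficiency}

The following lemma is the heart of the proof. It involves no exponents.

\begin{lemma}\label{le:key}
Let $k\in\LL$ and $0<R<1$, and let $\mu,\lambda$ be finite positive measures on $[0,R]$ without atoms. For $Q=[r,r']\times[s,s']\subset[0,R]^2$ put
$$
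\Pi(Q)=\iint_Qk(xy)\,d\mu(x)\,d\lambda(y),\qquad
\Gamma(Q)=\frac1{k(rs)}\int_r^{r'}k(xs)\,d\mu(x)\int_s^{s'}k(ry)\,d\lambda(y).
$$
Then there are rectangles $Q_j=X_j\times Y_j$ such that the intervals $X_j$ have disjoint interiors, the intervals $Y_j$ have disjoint interiors, and
$$
\Pi([0,R]^2)\le24\sum_j\Gamma(Q_j).
$$
\end{lemma}

\begin{proof}
We may assume $\Pi([0,R]^2)>0$. If the interval $I$ lies to the left of $I'$, and $J$ to the left of $J'$, then
\begin{equation}\label{eq:TPint}
\Pi(I\times J')\Pi(I'\times J)\le\Pi(I\times J)\Pi(I'\times J')\le C_0\,\Pi(I\times J')\Pi(I'\times J).
\end{equation}
The first inequality is \eqref{eq:TP} integrated, and the second holds with $C_0=(k(R^2)/k(0))^2$.

Let $r_0=s_0=0$. Suppose that $r_j,s_j$ have been chosen and that $m_j=\Pi([r_j,R]\times[s_j,R])>0$. For $0\le u\le m_j$ pick $r(u)\ge r_j$ and $s(u)\ge s_j$ with
$$
\Pi([r_j,r(u)]\times[s_j,R])=\Pi([r_j,R]\times[s_j,s(u)])=u,
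$$
and put $a(u)=\Pi([r_j,r(u)]\times[s_j,s(u)])$. Then $|a(u)-a(u')|\le2|u-u'|$ and $a(m_j)=m_j$. Moreover $a(u)=O(u^2)$ as $u\to0$, since $k$ is bounded above and below on $[0,R^2]$. Thus $a(u)=u/2$ for some $u\in(0,m_j)$. Let $r_{j+1}=r(u)$ and $s_{j+1}=s(u)$, and write
$$
I_j=[r_j,r_{j+1}],\quad I_j^+=[r_{j+1},R],\quad J_j=[s_j,s_{j+1}],\quad J_j^+=[s_{j+1},R].
$$
By construction,
\begin{equation}\label{eq:bal}
\Pi(I_j\times J_j)=\Pi(I_j\times J_j^+)=\Pi(I_j^+\times J_j)=:a_j>0,
\end{equation}
and $m_{j+1}=m_j-3a_j$. Now \eqref{eq:TPint} gives $a_j\le m_{j+1}\le C_0a_j$. So the construction never stops. As $\sum a_j<\infty$, we get $m_j\to0$, and hence $m_0=3\sum_ja_j$.

Apply the first inequality in \eqref{eq:TPint} to the pairs $I_j,I_{j+1}$ and $J_{j+1},J_{j+1}^+$. By \eqref{eq:bal} with $j+1$ in place of $j$, it yields $\Pi(I_j\times J_{j+1}^+)\le\Pi(I_j\times J_{j+1})$. These two numbers add up to $a_j$. Together with the symmetric argument, this shows that
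$$
\Pi(I_j\times J_{j+1})\ge\frac{a_j}2,\qquad\Pi(I_{j+1}\times J_j)\ge\frac{a_j}2 .
$$
For $(x,y)\in I_j\times J_j$ the rectangle $Q(x,y)=[x,r_{j+2}]\times[y,s_{j+2}]$ satisfies
$$
k(xy)\Gamma(Q(x,y))\ge\int_{I_{j+1}}k(x'y)\,d\mu(x')\int_{J_{j+1}}k(xy')\,d\lambda(y').
$$
Integration over $I_j\times J_j$ with respect to $d\mu(x)\,d\lambda(y)$ gives
$$
a_j\max_{I_j\times J_j}\Gamma(Q(x,y))\ge\Pi(I_{j+1}\times J_j)\,\Pi(I_j\times J_{j+1})\ge\frac{a_j^2}4 .
$$
Hence there is $Q_j\subset[r_j,r_{j+2}]\times[s_j,s_{j+2}]$ with $\Gamma(Q_j)\ge a_j/4$, and so $\sum_j\Gamma(Q_j)\ge m_0/12$. Either the rectangles with $j$ even or those with $j$ odd form the required family.
\end{proof}

\begin{proposition}\label{pr:suf}
If $k\in\LL$ and $1<p\le q<\infty$, then $\|T_k\|_{p,q}\le24\,\M_{p,q}(k)$.
\end{proposition}

\begin{proof}
For $Q=[r,r']\times[s,s']$ put
$$
\Lambda(Q)=\frac1{k(rs)}\left(\int_r^{r'}k(ts)^q\,d\eta(t)\right)^{\frac1q}\left(\int_s^{s'}k(rt)^{p'}d\s(t)\right)^{\frac1{p'}}.
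$$
Let $f\in L^p(d\s)$ and $g\in L^{q'}(d\eta)$ be nonnegative and of norm one. Lemma~\ref{le:key}, with $d\mu=g\,d\eta$ and $d\lambda=f\,d\s$, and H\"older's inequality give, for any $1<p,q<\infty$,
\begin{equation}\label{eq:blocks}
\int_0^R\int_0^Rk(xy)g(x)f(y)\,d\eta(x)\,d\s(y)\le24\sum_j\Lambda(Q_j)\|g\chi_{X_j}\|_{L^{q'}(d\eta)}\|f\chi_{Y_j}\|_{L^p(d\s)}.
\end{equation}
If $p\le q$, then $\Lambda(Q_j)\le\M_{p,q}(k)$ and $\frac1{q'}+\frac1p\ge1$, so the right side is at most $24\,\M_{p,q}(k)$. Let $R\to1^-$.
\end{proof}

\subsection{Proof of Corollary~\ref{co}}\label{sec:cor}

For $\om\in\DD$ we have $J(t^2)\asymp J(t)$, so Theorem~\ref{th:B} gives $K(rs)\asymp J(\min\{r,s\})$. If $r\le s$, the expression in $\M_{p,p}(K)$ is thus comparable to
$$
\left(\int_r^1J(\min\{t,s\})^p\,d\eta(t)\right)^{\frac1p}\widetilde\s(s)^{\frac1{p'}},
$$
which is largest for $r=0$. The case $s\le r$ is symmetric, and the corollary follows.\qed

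\medskip

To recover Theorem~\ref{th:A}, it is enough to assume $\om\in\DDD$ and $\eta\in\Dd$. Then $J\asymp1/\widehat\om$, so \eqref{eq:KPR} is necessary. Conversely, restricting the first integral in \eqref{eq:KPR} to $[1-\kappa(1-r),r]$ gives, as in \cite{KPR}, $\widetilde\eta^{1/p}\widetilde\s^{1/p'}\lesssim\widehat\om$. Hence the first supremum in the corollary is finite. So is the second, because with $t_j=1-2^{-j}$ we have
$$
\int_0^r\frac{d\s}{\widehat\om^{p'}}\lesssim\sum_{t_j\le r}\frac{\widetilde\s(t_j)}{\widehat\om(t_j)^{p'}}\lesssim\sum_{t_j\le r}\widetilde\eta(t_j)^{-\frac{p'}p}\lesssim\widetilde\eta(r)^{-\frac{p'}p}.
$$

\section{Proof of Theorem~\ref{th:kernel}}

The Cauchy--Schwarz inequality gives $\om_{2n+1}^2\le\om_{2n-1}\om_{2n+3}$. Therefore $(b_n(t))$ is log-concave, and in particular unimodal. The theorem is a special case of the following statement.

\begin{proposition}
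Let $(b_n)_{n\in\Z}$ be a nonnegative summable sequence whose support is an interval of integers, with $b_n^2\ge b_{n-1}b_{n+1}$ and $\max b_n=1$. Put $W=\sum b_n$, $d_n=b_n-b_{n-1}$ and $\e_n=|d_n|/\max\{b_n,b_{n-1}\}$, with $\e_n=1$ if $b_n=b_{n-1}=0$. Then $F(\theta)=\sum b_ne^{in\theta}$ satisfies, with absolute constants,
$$
\|F\|_{L^1(\T)}\asymp\sum_n|d_n|\log(e+W\e_n).
$$
\end{proposition}

\begin{proof}
Let $b_m=1$. For $n\le m$ we have $d_n=\e_nb_n$, and $\e_n$ is nonincreasing in this range. The indices $n>m$ are reduced to this case by reversing the sequence. Note that $\sum|d_n|=2$.

\emph{Upper estimate.} Let $0<|\theta|\le\pi$, and let $l\le m$ be the largest index with $\e_l\ge|\theta|$. If there is none, put $l=-\infty$ and $b_l=0$. Let $c_n=d_n$ for $l<n\le m$, and $c_n=0$ otherwise. Then
$$
c_n-c_{n-1}=\e_nb_n-\e_{n-1}b_{n-1}\le\e_nd_n,\quad l+1<n\le m,
$$
and $c_{l+1}\le|\theta|b_l+\e_{l+1}d_{l+1}$ if $-\infty<l<m$. The total variation of $(c_n)$ is twice its positive variation, so summation by parts gives
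$$
\Big|\sum_nc_ne^{in\theta}\Big|\le\frac\pi{|\theta|}\Big(|\theta|b_l+\sum_{l<n\le m}\e_nd_n\Big).
$$
Since $b_l=\sum_{n\le l}d_n$, we get $|\sum_{n\le m}d_ne^{in\theta}|\lesssim\sum_{n\le m}d_n\min\{1,\e_n/|\theta|\}$. Adding the corresponding estimate for $n>m$, we obtain
$$
|F(\theta)|=\frac{|\sum d_ne^{in\theta}|}{|1-e^{i\theta}|}\lesssim\frac1{|\theta|}\sum_n|d_n|\min\left\{1,\frac{\e_n}{|\theta|}\right\}.
$$
Use this for $|\theta|\ge1/W$, and $|F|\le W$ for the remaining $\theta$. Integration gives the upper estimate.

\emph{Lower estimate.} For $N\in\N$ the numbers
$$
u_N(n)=\frac1N\sum_{i=0}^{N-1}b_{n+i}-\frac1N\sum_{i=1}^Nb_{n-i}
$$
are the Fourier coefficients of the product of $F$ and a function of modulus
$$
\frac{|1-e^{iN\theta}|^2}{N|1-e^{i\theta}|}\lesssim\min\left\{N|\theta|,\frac1{N|\theta|}\right\},\quad|\theta|\le\pi.
$$
Consequently
\begin{equation}\label{eq:haar}
\sum_{j\ge0}\sup_n|u_{2^j}(n)|\lesssim\|F\|_{L^1(\T)}.
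\end{equation}

Suppose that $N\le W/12$, $n\le m$, $b_n>0$ and $\e_n\ge1/N$. Then $b_{n-i}\le e^{-i/N}b_n$ for $i\ge1$, so the second average in $u_N(n)$ is at most $(1-1/e)b_n$. If we had $b_{n+N}<\frac9{10}b_n$, then log-concavity would give $b_{n+i}\le(\frac9{10})^{i/N}$ for $i\ge N$, and hence
$$
W\le N+N+\frac N{\log(10/9)}<12N,
$$
which is false. So $b_{n+i}\ge\frac9{10}b_n$ for $0\le i\le N$, by unimodality, and therefore $u_N(n)\ge b_n/4$. Taking the largest such $n$, if there is one, we find
$$
\sum_{n\le m,\ \e_n\ge1/N}d_n\le4\sup_n|u_N(n)|,\quad N\le W/12.
$$
Sum over $N=2^j\le W/12$ and use \eqref{eq:haar}. This gives $\sum_{n\le m}d_n\log^+(W\e_n/24)\lesssim\|F\|_{L^1(\T)}$, and the indices $n>m$ are treated likewise. Since $\sum|d_n|=2\le2\|F\|_{L^1(\T)}$, the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{th:pq}}

\subsection{The case $q<p$}

By \eqref{eq:red} it suffices to show that $\|T_k\|_{p,q}\asymp\M_{p,q}(k)$ for $k\in\LL$. By monotone convergence we may replace $d\eta$ and $d\s$ by their restrictions to $[0,R]$ with $R<1$. Then $\M=\M_{p,q}(k)$ is finite. Write $\Omega(r,s)=k(rs)^\tau U(r,s)^{\tau/p}V(r,s)^{\tau/q'}$. By \eqref{eq:TP}, $U(r,s)$ is nondecreasing in $s$, and $V(r,s)$ is nondecreasing in $r$. Since $\tau-q\tau/p=q$ and $\tau/p+1=\tau/q$, we have
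\begin{equation}\label{eq:U}
\begin{split}
\int_r^{r'}k(xs)^\tau U(x,s)^{\frac\tau p}\,d\eta(x)&=\int_r^{r'}k(xs)^q\left(\int_x^1k(ts)^q\,d\eta(t)\right)^{\frac\tau p}d\eta(x)\\
&\ge\frac q\tau\left(\int_r^{r'}k(ts)^q\,d\eta(t)\right)^{\frac\tau q},
\end{split}
\end{equation}
and in the same way
\begin{equation}\label{eq:V}
\int_s^{s'}k(ry)^\tau V(r,y)^{\frac\tau{q'}}\,d\s(y)\ge\frac{p'}\tau\left(\int_s^{s'}k(rt)^{p'}d\s(t)\right)^{\frac\tau{p'}}.
\end{equation}

On $Q=[r,r']\times[s,s']$ the monotonicity and \eqref{eq:TP} give
$$
\Omega(x,y)\ge\left(\frac{k(xs)k(ry)}{k(rs)}\right)^\tau U(x,s)^{\frac\tau p}V(r,y)^{\frac\tau{q'}}.
$$
Hence $\Lambda(Q)^\tau\lesssim\iint_Q\Omega\,d\eta\,d\s$. As $\frac1\tau+\frac1{q'}+\frac1p=1$, H\"older's inequality in \eqref{eq:blocks} yields $\|T_k\|_{p,q}\lesssim\M$.

Conversely, let $\alpha(r)=\int\Omega(r,s)\,d\s(s)$ and $\beta(s)=\int\Omega(r,s)\,d\eta(r)$. Apply \eqref{eq:V} and \eqref{eq:U} with $s'=r'=1$, together with the monotonicity of $U$ and $V$. This gives, for all $r$ and $s$,
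$$
\alpha(r)\gtrsim\Omega(r,s)V(r,s),\qquad\beta(s)\gtrsim\Omega(r,s)U(r,s).
$$
Therefore $k(rs)\alpha(r)^{1/q'}\beta(s)^{1/p}\gtrsim\Omega(r,s)$. Integrating, we get
$$
\M^\tau\lesssim\|T_k\|_{p,q}\|\alpha^{\frac1{q'}}\|_{L^{q'}(d\eta)}\|\beta^{\frac1p}\|_{L^p(d\s)}=\|T_k\|_{p,q}\M^{\tau-1},
$$
which proves (i).\qed

\subsection{The case $p<q$}

By Propositions~\ref{pr:nec} and~\ref{pr:suf}, it suffices to show that the norm of $S^+$ is comparable to $A=\sup_NN^{1/p-1/q}\|T_{H_N}\|_{p,q}$.

Let $h$ be the multiple of the characteristic function of the arc $|\theta|\le1/N$ with integral one. Its Fourier coefficients $\widehat h(n)$ are real, and at least $\sin1$ for $|n|\le N$. For every $m$, inserting the factor $e^{-im(\theta-\vartheta)}$ gives
$$
\iint|B(te^{i(\theta-\vartheta)})|h(\theta)h(\vartheta)\,\frac{d\theta}{2\pi}\frac{d\vartheta}{2\pi}\ge\sum_nb_n(t)\widehat h(n-m)^2 .
$$
So the left side is $\gtrsim NH_N(t)$. Test $S^+$ on $f(s)h(\vartheta)$ and pair with $g(r)h(\theta)$, where $f,g\ge0$. Since $\|h\|_p\|h\|_{q'}\asymp N^{1/p'+1/q}$, we obtain $\|S^+\|\gtrsim A$.

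For the converse, note that the $N$ largest terms of $(b_n(t))$ may be taken consecutive. On either side of them the terms are monotone and at most $H_N(t)$. Summation by parts gives $|B(te^{i\theta})|\le(N+2\pi/|\theta|)H_N(t)$ for $0<|\theta|\le\pi$, and hence
\begin{equation}\label{eq:point}
|B(te^{i\theta})|\le5\sum_{j\ge0}2^jH_{2^j}(t)\chi_{\{|\theta|\le\pi2^{-j}\}}.
\end{equation}
We sum over $j$ as in the usual proof of the Hardy--Littlewood--Sobolev inequality.

Let $f\in L^p_\s$ and $g\in L^{q'}_\eta$ be nonnegative and of norm one. For $i\ge0$, let $f_i(s)$ be the value at $2^{-i-1}$ of the decreasing rearrangement of $f(s\,\cdot)$ on $\T$. Then $f(s\,\cdot)\le\sum_if_i(s)\chi_{E_i(s)}$ almost everywhere, for sets with $|E_i(s)|\le2^{-i}$. The numbers $\phi_i=2^{-i/p}\|f_i\|_{L^p(d\s)}$ satisfy $\sum\phi_i^p\le4$. Define $g_l$ and $\psi_l=2^{-l/q'}\|g_l\|_{L^{q'}(d\eta)}$ in the same way.

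For $E,E'\subset\T$, the integral of $2^j\chi_{\{|\theta-\vartheta|\le\pi2^{-j}\}}$ over $E\times E'$ is at most $\min\{|E|,|E'|,2^j|E||E'|\}$. Thus \eqref{eq:point} yields
\begin{align*}
\int_\D S^+(f)g\,\eta\,dA&\le5A\sum_{i,j,l\ge0}2^{-j(\frac1p-\frac1q)}2^{\frac ip+\frac l{q'}}\min\{2^{-i},2^{-l},2^{j-i-l}\}\phi_i\psi_l\\
&=5A\sum_{i,j,l\ge0}c_{i-j,l-j}\phi_i\psi_l,
\end{align*}
where $c_{u,v}=2^{u/p+v/q'-\max\{u,v,u+v\}}$. The point $(\frac1p,\frac1{q'})$ is interior to the triangle with vertices $(1,0)$, $(0,1)$ and $(1,1)$, so $\sum_{u,v\in\Z}c_{u,v}<\infty$. For fixed $u$ and $v$ we have $\sum_j\phi_{j+u}\psi_{j+v}\lesssim1$, because $\frac1p+\frac1{q'}>1$. Hence $\|S^+\|\lesssim A$.\qed

\section{Proof of Theorem~\ref{th:one}}

We need Stechkin's multiplier theorem, see \cite{EG}.

\begin{letterlemma}\label{le:C}
For $1<p<\infty$, a sequence $(c_n)_{n\in\Z}$ is a Fourier multiplier on $L^p(\T)$ of norm at most $C(p)(\sup|c_n|+\sum|c_n-c_{n-1}|)$.
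\end{letterlemma}

The sequence $(b_n(rs))$ is unimodal with maximum $H(rs)$. So Lemma~\ref{le:C} and Minkowski's inequality give $M_p(r,S(f))\lesssim T_H(M_p(\cdot,f))(r)$. Consequently, for any three radial weights,
\begin{equation}\label{eq:PH}
\|P_\om\|_{L^p_\nu\to L^p_\eta}\le C(p)\|T_H\|_{p,p}\le24\,C(p)\M_{p,p}(H).
\end{equation}
From now on in this section $\eta=\nu$. We will use the following consequence of the log-convexity of the moments:
\begin{equation}\label{eq:real}
\om_{2x+1}\ge\om_{2n+3}\ge\frac{\om_3}{\om_1}\,\om_{2n+1},\quad n\le x\le n+1.
\end{equation}
Decompositions into blocks adapted to an arbitrary radial weight, like the one in the next proof, are familiar from the work of Lusky \cite{Lusky}.

\begin{proposition}\label{pr:one}
If $D_p(\om,\nu)<\infty$, then $T_H:L^p(d\s)\to L^p(d\nu)$ is bounded.
\end{proposition}

\begin{proof}
By \eqref{eq:real}, the supremum $D$ of the quotient in $D_p(\om,\nu)$ over all real $x\ge0$ in place of $n$ is finite. Let $u_x$ and $v_x$ be the function $t^x$ normalized in $L^p(d\nu)$ and in $L^{p'}(d\s)$, respectively. Then
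\begin{equation}\label{eq:Huv}
H(rs)\le D\sup_{x\ge0}u_x(r)v_x(s).
\end{equation}
Consider the probability measures
$$
d\alpha_x=u_x^p\,d\nu,\qquad d\beta_x=v_x^{p'}d\s,\qquad d\gamma_x=\frac{t^{2x}\,d\om}{2\om_{2x+1}}.
$$
H\"older's inequality gives $\gamma_x(E)\le D\alpha_x(E)^{1/p}\beta_x(E)^{1/p'}$. Hence, with $\delta=(3D)^{-\max\{p,p'\}}$,
\begin{equation}\label{eq:delta}
\gamma_x(E)\ge\tfrac13\quad\Longrightarrow\quad\alpha_x(E)\ge\delta\ \text{ and }\ \beta_x(E)\ge\delta.
\end{equation}

Choose $0=x_0<x_1<\cdots$ and $0<r_0<r_1<\cdots<1$ such that
$$
\gamma_{x_j}([0,r_j))=\gamma_{x_j}([r_j,r_{j+1}))=\gamma_{x_j}([r_{j+1},1))=\tfrac13,\quad j\ge0 .
$$
This can be done inductively, since $x\mapsto\gamma_x([0,r_{j+1}))$ is continuous, equals $\frac23$ at $x_j$, and tends to $0$ at infinity. Put $E_{-1}=[0,r_0)$ and $E_i=[r_i,r_{i+1})$. If $(x_j)$ were bounded, then $\int_{E_j}d\om$ would be bounded away from zero, which is impossible. So $x_j\to\infty$, and then $r_j\to1$.

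Let $x_j\le x\le x_{j+1}$ and $Z(x)=\int_0^1(t/r_{j+1})^{xp}\,d\nu(t)$. Restricting this integral to $[r_{j+1},1)$ and using \eqref{eq:delta} gives $Z(x)\ge\delta Z(x_j)$. Restricting it to $[0,r_{j+1})$ gives $Z(x)\ge\delta Z(x_{j+1})$. Since $u_x(t)^p=(t/r_{j+1})^{xp}/Z(x)$, it follows that $u_x\le\delta^{-1/p}u_{x_j}$ on $[0,r_{j+1})$, and $u_x\le\delta^{-1/p}u_{x_{j+1}}$ on $[r_{j+1},1)$. The same argument applies to $v_x$. Thus \eqref{eq:Huv} yields
\begin{equation}\label{eq:Hsum}
H(rs)\le\frac D\delta\sum_{j\ge0}\big(u_{x_j}(r)+u_{x_{j+1}}(r)\big)\big(v_{x_j}(s)+v_{x_{j+1}}(s)\big).
\end{equation}

The density $d\alpha_y/d\alpha_x$ is increasing if $x<y$, and $\alpha_{x_i}(E_i)\ge\delta$ for $i\ge0$. Therefore
\begin{align*}
\frac{\alpha_{x_j}([r_{i+1},1))}{\alpha_{x_j}([r_i,1))}&\le\frac{\alpha_{x_i}([r_{i+1},1))}{\alpha_{x_i}([r_i,1))}\le1-\delta,\quad 0\le j\le i,\\
\frac{\alpha_{x_j}([0,r_i))}{\alpha_{x_j}([0,r_{i+1}))}&\le\frac{\alpha_{x_i}([0,r_i))}{\alpha_{x_i}([0,r_{i+1}))}\le1-\delta,\quad 0\le i\le j.
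\end{align*}
Iteration gives $\alpha_{x_j}(E_i)\le(1-\delta)^{|i-j|}$, and the same bound holds for $\beta_{x_j}(E_i)$. Hence, for $f\ge0$,
$$
\int_0^1fv_{x_j}\,d\s\le\sum_{i\ge-1}(1-\delta)^{|i-j|/p'}\|f\chi_{E_i}\|_{L^p(d\s)}.
$$
By Young's inequality, the $\ell^p$-norm in $j$ of the left side is $\lesssim\|f\|_{L^p(d\s)}$. Similarly, the $\ell^{p'}$-norm of $(\int gu_{x_j}\,d\nu)_j$ is $\lesssim\|g\|_{L^{p'}(d\nu)}$. The assertion now follows from \eqref{eq:Hsum} and H\"older's inequality.
\end{proof}

The condition $D_p(\om,\nu)<\infty$ is necessary in both parts of Theorem~\ref{th:one} by \cite[Proposition~1]{PRR}, quoted in the introduction. The sufficiency in (i) follows from Proposition~\ref{pr:one} and \eqref{eq:PH}, and that in (ii) from Proposition~\ref{pr:one} and \eqref{eq:red}.

It remains to show that $K\lesssim H$ if $P^+_\om$ is bounded on $L^p_\nu$. Fix $0<t_0<1$. Since $K\in\LL$, there is $x\ge0$ such that $K(t)\ge K(t_0)(t/t_0)^x$ for all $t$. So $K(rs)$ dominates a kernel of rank one, and H\"older's inequality gives
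$$
\|T_K\|_{p,p}\ge\frac{K(t_0)}{t_0^x}(2\nu_{xp+1})^{\frac1p}(2\s_{xp'+1})^{\frac1{p'}}\ge\frac{K(t_0)}{t_0^x}\,2\om_{2x+1}.
$$
By \eqref{eq:real} with $n=\lfloor x\rfloor$, we conclude that $K(t_0)\le\frac{\om_1}{\om_3}\|T_K\|_{p,p}H(t_0)$.\qed

\section{Proof of Theorem~\ref{th:P}}

The adjoint of $S$ is an operator of the same form with $(p,\eta)$ and $(p',\s)$ interchanged. We may therefore assume $1<p\le2$. Put $\lambda_j=L^j\widetilde\eta(\rho_j)^{1/p}$ and
$$
A=\sup_{i\ge0}\widetilde\s(\rho_i)^{\frac1{p'}}\|(\lambda_j)_{j=0}^i\|_{\ell^\tau}.
$$
We must show that $\|S\|\asymp A$.

The choice of $L$ gives $1-\rho_{j+1}\le(1-\rho_j)/2$. So the integers $N_j=\lfloor\rho_j/(1-\rho_j)\rfloor$ satisfy $N_0=0$ and $N_{j+1}\ge2N_j+1$. For $\om\in\DD$ one has $\om_x\asymp\widehat\om(1-1/x)$ for $x\ge1$, see \cite{PR21}, and hence $1/\om_{2n+1}\asymp L^j$ for $N_j\le n\le N_{j+1}$. Moreover,
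\begin{equation}\label{eq:tN}
e^{-1}\chi_{[\rho_j,1)}(t)\le t^{N_j}\lesssim\sum_{m=0}^jL^{-2m}\chi_{[\rho_{j-m},1)}(t),\quad0\le t<1.
\end{equation}
The second inequality holds because $t^{N_j}\le\exp(2-2^{m-1})$ if $1\le m\le j$ and $t<\rho_{j-m+1}$.

\subsection{Necessity}

Fix $i$ and $c_0,\dots,c_i\ge0$, and let
$$
f(se^{\mathrm i\theta})=\chi_{[\rho_i,1)}(s)\sum_{j=0}^ic_je^{\mathrm iN_j\theta}.
$$
Then $\|f\|_{L^p_\s}\le\|c\|_{\ell^2}\widetilde\s(\rho_i)^{1/p}$. Looking at the Fourier coefficient of index $N_j$ and using \eqref{eq:tN}, we get $M_p(r,S(f))\gtrsim c_jL^j\widetilde\s(\rho_i)$ for $r\ge\rho_j$ and $j\le i$. Put $w_j=\widetilde\eta(\rho_j)-\widetilde\eta(\rho_{j+1})$ for $j<i$, and $w_i=\widetilde\eta(\rho_i)$. Then
$$
\|S(f)\|^p_{L^p_\eta}\gtrsim\widetilde\s(\rho_i)^p\sum_{j=0}^ic_j^pL^{jp}w_j .
$$
Optimizing over $c$ gives $\|S\|\gtrsim\widetilde\s(\rho_i)^{1/p'}\|(L^jw_j^{1/p})_{j=0}^i\|_{\ell^\tau}$. Since $\lambda_j\le\sum_{l=j}^iL^{j-l}\,L^lw_l^{1/p}$, Young's inequality yields $\|S\|\gtrsim A$.

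\subsection{Sufficiency}

Let $\Delta_j$ be the Fourier projection onto $N_j\le n<N_{j+1}$. Since $1<p\le2$, the Littlewood--Paley theorem for lacunary partitions \cite{EG} gives, for $h\in L^p(\T)$,
$$
\sum_j\|\Delta_jh\|_p^2\lesssim\|h\|_p^2,\qquad\Big\|\sum_j\Delta_jh\Big\|_p^p\lesssim\sum_j\|\Delta_jh\|_p^p.
$$
Let $f\in L^p_\s$, $a_j(s)=\|\Delta_jf(s\,\cdot)\|_p$ and $F(s)=\|(a_j(s))_j\|_{\ell^2}$, so that $\|F\|_{L^p(d\s)}\lesssim\|f\|_{L^p_\s}$. By Lemma~\ref{le:C}, and \eqref{eq:tN} with $t=\min\{r,s\}$,
$$
\|\Delta_jS(f)(r\,\cdot)\|_p\lesssim L^j\int_0^1(rs)^{N_j}a_j(s)\,d\s(s)\lesssim\sum_{m=0}^jL^{j-2m}\chi_{[\rho_{j-m},1)}(r)\int_{\rho_{j-m}}^1a_j\,d\s.
$$
Minkowski's inequality now yields
\begin{equation}\label{eq:last}
\|S(f)\|_{L^p_\eta}\lesssim\sum_{m\ge0}L^{-m}\left(\sum_{j\ge0}\Big(\lambda_j\int_{\rho_j}^1a_{j+m}\,d\s\Big)^p\right)^{\frac1p}.
\end{equation}

Split the indices $j$ into the finite sets $G_l=\{j:2^{-l-1}<\widetilde\s(\rho_j)\le2^{-l}\}$, $l\in\Z$. The $\ell^\tau$-norm of $(\lambda_j)_{j\in G_l}$ is $\lesssim2^{l/p'}A$. The $\ell^2$-norm of $(\int_{\rho_j}^1a_{j+m}\,d\s)_{j\in G_l}$ is at most $\int_0^{2^{-l}}F^*(x)\,dx$, where $F^*$ is the decreasing rearrangement of $F$ with respect to $d\s$. By the inequalities of H\"older and Hardy, the sum over $j$ in \eqref{eq:last} is at most a constant times
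$$
A^p\sum_{l\in\Z}2^{-l}\left(2^l\int_0^{2^{-l}}F^*(x)\,dx\right)^p\lesssim A^p\|F\|^p_{L^p(d\s)},
$$
uniformly in $m$. Hence $\|S\|\lesssim A$, and the proof is complete.\qed

\end{document}
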